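\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{\bf\Large Five-strand torus knots in adjoint representation\\ and Vogel's universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Explicit universal adjoint invariants of the torus knots $T[m,n]$ have been known for $m\le4$. We construct them for $T[5,n]$. The answer is a Rosso-Jones sum of 17 terms. Eight coefficients are given by known series of quantum dimensions, and the other nine are fixed by the symmetry $T[m,n]=T[n,m]$, so that no decomposition of the fifth power of the adjoint representation is needed. We prove that the sum is a symmetric Laurent polynomial in Vogel's variables $u,v,w$, and that it gives the adjoint invariant for every simple Lie algebra.
\end{abstract}

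\section{Introduction}

P. Vogel attached to each simple Lie algebra three parameters $\mathfrak a,\mathfrak b,\mathfrak c$, in terms of which many quantities of the adjoint sector are symmetric functions \cite{V}. When the long roots have squared length 2, the parameters are those of Table 1, and $\mathfrak t=\mathfrak a+\mathfrak b+\mathfrak c$ is the dual Coxeter number. A {\it universal adjoint polynomial} of a knot is a symmetric Laurent polynomial in $u=q^{\mathfrak a}$, $v=q^{\mathfrak b}$, $w=q^{\mathfrak c}$ that specializes to the normalized adjoint invariant for every simple Lie algebra.

\begin{table}[h]\centering
\begin{tabular}{|c|cccccccc|}\hline
&$\mathfrak{sl}_N$&$\mathfrak{so}_N$&$\mathfrak{sp}_{2r}$&$\g_2$&$\mathfrak f_4$&$\mathfrak e_6$&$\mathfrak e_7$&$\mathfrak e_8$\\\hline
$\mathfrak b$&2&4&1&10/3&5&6&8&12\\
$\mathfrak c$&$N$&$N-4$&$r+2$&8/3&6&8&12&20\\\hline
\end{tabular}
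\caption{Vogel's parameters; $\mathfrak a=-2$ in all cases.}
\end{table}

Such polynomials were found for $T[2,n]$ and $T[3,n]$ in \cite{MMM}, for arborescent knots in \cite{MM}, and for $T[4,n]$ by Bishler and Mironov \cite{BM}. The last result rests on the universal decomposition of $Adj^{\otimes4}$ \cite{AIKM}. For $Adj^{\otimes5}$, only parts of such a decomposition are available: the antisymmetric component \cite{IK}, a proposed list of Casimir eigenvalues \cite{Mk25}, and tables on the exceptional line \cite{W26}. Mironov and Singh \cite{MS} evaluated the adjoint invariants of all torus knots for the $A$ series. As far as we know, no five-strand formula on the whole Vogel plane has been obtained.

In this paper, we obtain one. {\bf For every integer $n$ not divisible by 5, formula (\ref{main}) is a universal adjoint polynomial of the knot $T[5,n]$.}

We develop an idea of \cite[sec.5.3]{BM}, where three quantum dimensions were found from the unknot, the pure plethysm and the equality $T[4,3]=T[3,4]$. At five strands there are nine conditions of this kind, one for each $|n|\le4$. We show that, for all simple Lie algebras at once, the unknown terms of the Rosso-Jones sum can be placed at nine Casimir eigenvalues. The proof does not assume that $Adj^{\otimes5}$ decomposes universally, and it does not use \cite{IK,Mk25,W26}.

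\paragraph{Notation.} We put
$$T=uvw,\qquad S=T^2,\qquad [x]=x^{1/2}-x^{-1/2},\qquad \langle x\rangle=x^{1/2}+x^{-1/2}.$$
The quantum dimension of the adjoint representation is \cite{MMM}
$$D=-\frac{[S/u][S/v][S/w]}{[u][v][w]},\qquad\text{and}\qquad D_k:=D(u^k,v^k,w^k).$$
A prime denotes the exchange $u\leftrightarrow v$, a double prime the exchange $u\leftrightarrow w$, and $\sum_{\rm cyc}f=f+f'+f''$. We write $r$ for the rank, $\theta$ for the highest root, $\rho$ for the Weyl vector, and $\hgt$ for the height. Simple roots are numbered as in Bourbaki.

The {\it test algebras} are $\mathfrak{sl}_N$ and $\mathfrak{so}_{2r}$ of large rank, and the five exceptional algebras. All other cases will follow from these.

\section{Rosso-Jones formula as a sum over roots}

\subsection{The sum and its symmetry}

For any weight $\lambda$, dominant or not, let $\chi_\lambda$ be Weyl's character formula, and let
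$$d(\lambda)=\chi_\lambda(q^{2\rho})=\prod_{\beta>0}\frac{[q^{2(\lambda+\rho,\beta)}]}{[q^{2(\rho,\beta)}]},\qquad \varkappa(\lambda)=(\lambda,\lambda+2\rho).$$
A reflection of $\lambda+\rho$ changes the sign of $d$ and preserves $\varkappa$. By Brauer's rule, the $m$-th Adams operation sends the adjoint character to $r+\sum_\alpha\chi_{m\alpha}$, where $\alpha$ runs over all roots. Hence the Rosso-Jones formula \cite{RJ,Mor}, in the framing of \cite{BM}, reads
\begin{equation}\label{RJ}
P^{[m,n]}=\frac{S^{(m-1)n}}{D}F_m(n),\qquad F_m(n)=rS^n+\sum_\alpha d(m\alpha)\,z(\alpha)^n,
\end{equation}
where
\begin{equation}\label{z}
z(\alpha)=Sq^{-\varkappa(m\alpha)/m}=q^{\,2\mathfrak t-(\alpha,\alpha)(m+\hgt\alpha^\vee)}.
\end{equation}
We call $S$ and the $z(\alpha)$ {\it eigenvalues}, and we consider $F_m(n)$ for all integers $n$.

Expand $d(m\alpha)$ as a sum over the Weyl group. Up to the Weyl denominator, $S^{-n}F_m(n)-r$ becomes
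$$\sum_{\sigma,\alpha}{\rm sgn}(\sigma)\,q^{\,2(\sigma\rho,\rho)+2m(\sigma\alpha,\rho)-2n(\alpha,\rho)-mn(\alpha,\alpha)}.$$
The substitution $(\sigma,\alpha)\to(\sigma^{-1},-\sigma\alpha)$ exchanges $m$ and $n$. Thus, whether or not $m$ and $n$ are coprime,
\begin{equation}\label{dual}
S^{-n}F_m(n)=S^{-m}F_n(m),\qquad F_m(-n)=F_m(n)\big|_{q\to1/q},\qquad F_m(0)=D_m .
\end{equation}

\subsection{Coefficients known in advance}\label{known}

\paragraph{Eigenvalues $u^{m-1}$ and $u^{m-2}$.} The root $\theta$ has eigenvalue $u^{m-1}$, and $d(m\theta)$ equals \cite{LM,Mk17}
\begin{equation}\label{Y}
Y_m=\frac{[Su^{1-2m}]}{[Su]}\prod_{j=0}^{m-1}\frac{[Su^{1-j}]\,[Su^{-j}/v]\,[Su^{-j}/w]}{[u^{-1-j}]\,[vu^{-j}]\,[wu^{-j}]}.
\end{equation}
Let $\alpha_i$ be a simple root not orthogonal to $\theta$. For the test algebras it is long, the root $\theta-\alpha_i$ has eigenvalue $u^{m-2}$, and $d(m\theta-m\alpha_i)=-d(m\theta-\alpha_i)$. The sum of $d(m\theta-\alpha_i)$ over such $\alpha_i$ (two for the $A$ series, one otherwise) equals
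\begin{equation}\label{G}
G_m=\frac{\langle uv\rangle\langle uw\rangle\langle Tu^{1-m}\rangle[Tu][Su^{1-m}]\ \prod_{j=0}^{m-3}[Su^{-j}]\ \prod_{j=0}^{m-1}[Su^{-j}/v][Su^{-j}/w]}
{[u^{-1}][u^{-m}][v^2u^{2-m}][w^2u^{2-m}]\ \prod_{j=1}^{m-2}[u^{-j}]\ \prod_{j=0}^{m-2}[vu^{-j}][wu^{-j}]}.
\end{equation}
This is the formula of Avetisyan and Mkrtchyan \cite{AM} with their $(k,n)=(1,m-2)$, after the correction noted in \cite{BM} and cancellation of common factors. Formulas (\ref{Y}) and (\ref{G}) give these quantum dimensions for $\mathfrak{sp}_{2r}$ as well.

Both are rational in $u,v,w$. To see this, replace $[x]$ by $1-x$ and $\langle x\rangle$ by $1+x$; the remaining prefactor is $(Su)^{-m}$ for $Y_m$ and $(Su)^{-m}u^{-1}$ for $G_m$.

\paragraph{Eigenvalue $S$.} We have $z(\alpha)=S$ exactly when $\hgt\alpha^\vee=-m$. Then $\rho+m\alpha=s_\alpha\rho$, so $d(m\alpha)=-1$. The number of coroots of height $m$ is the number of exponents $\ge m$. Therefore {\it the coefficient of $S^n$ is the number of exponents smaller than $m$.}

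\paragraph{Eigenvalue 1.} Following \cite{Kos,W06}, define $X_m$ by
\begin{equation}\label{X}
\sum_{m\ge0}(-1)^mX_mx^m=\exp\Big(-\sum_{k\ge1}\frac{D_k}{k}\,\frac{x^k}{1-x^k}\Big).
\end{equation}
In particular, $X_2=(D^2-D_2)/2-D$. The known product formula for this quantity \cite{MMM,BM} is the identity $X_2=G_2$.

{\it For $m=4,5$ and every test algebra other than $\mathfrak{sl}_N$, the coefficient of the eigenvalue 1 is $(-1)^{m-1}X_m$.}

Indeed, by Macdonald's identity \cite{Mac,Kos}, the series (\ref{X}) equals $\sum_\gamma d(\mathfrak t\gamma)x^{\nu(\gamma)}$. Here $\gamma$ runs over the lattice generated by the long roots, and $\nu(\gamma)=\mathfrak t(\gamma,\gamma)/2+(\rho,\gamma)$. A nonzero $\gamma$ that is not a long root has $\nu(\gamma)>5$:
\begin{itemize}
\item For $\mathfrak{so}_{2r}$, a coordinate $\gamma_i=-1$ adds $i-1$ to $\nu$, and any other nonzero coordinate adds at least $r-1$. Four coordinates equal to $-1$ add at least 6.
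\item For $\g_2,\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$, we have $(\gamma,\gamma)\ge6,4,4,4,4$ and $(\rho,\rho)=\frac{14}3,39,78,\frac{399}2,620$ respectively. The Cauchy-Schwarz inequality gives the bound.
\end{itemize}
For a long root $\alpha$, the condition $\nu(-\alpha)=m$ is equivalent to $z(\alpha)=1$. In this case $s_\alpha(\rho+m\alpha)=\rho-\mathfrak t\alpha$, so $d(-\mathfrak t\alpha)=-d(m\alpha)$. A short root with $z(\alpha)=1$ would need $m+\hgt\alpha^\vee=18$ for $\mathfrak f_4$ or 12 for $\g_2$, while the heights are at most 11 and 5. This proves the claim.

\section{Fifth Adams operation for classical Lie algebras}\label{class}

From now on $m=5$, unless stated otherwise.

\subsection{$A$ series}

Here $uv=1$ and $S=w^2$. The Adams operation gives four singlets and the composite representations $([a,1^{5-a}],[b,1^{5-b}])$, $1\le a,b\le5$, with signs $(-1)^{a+b}$ \cite{MS}. Their eigenvalues are $u^{a+b-6}$. So the list of eigenvalues is
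$$u^4,\ u^3,\ u^2,\ u,\ uv,\ v,\ v^2,\ v^3,\ v^4,\ w^2 .$$
The coefficients of $u^4$ and $u^3$ are $Y_5$ and $-G_5$. Transposing both diagrams amounts to $q\to1/q$ at fixed $q^N$, that is, to $u\leftrightarrow v$. Hence the coefficients of $v^4$ and $v^3$ are $Y_5'$ and $-G_5'$. Finally, $Y_5''=G_5''=0$, because both contain the factor $[S/w^2]$.

\subsection{Orthogonal and symplectic series}

For $\mathfrak{so}_{2r}$ we have $u^2v=1$ and $\rho=(r-1,\dots,1,0)$. A root contributes when the coordinates of $\rho+5\alpha$ have distinct absolute values. Since 5 is odd, each of the two shifted coordinates must either leave the range $[1-r,r-1]$ or take the absolute value vacated by the other one. For large $r$ this leaves three possibilities.
\begin{itemize}
\item Both leave the range: $\alpha=e_i+e_j$ with $i<j\le5$. The eigenvalues $u^{7-i-j}$ are $u^4,u^3,u^2,u,1,uv,v$.
\item One leaves it: $\alpha=e_i+e_{i+5}$ with $i\le5$. The eigenvalues are $1,v,v^2,v^3,v^4$.
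\item Neither does: $\hgt\alpha=-5$, with eigenvalue $S$.
\end{itemize}
By sec.\ref{known}, the coefficients of $u^4,u^3,1,S$ are $Y_5,-G_5,X_5,2$.

The eigenvalues $v^4$ and $v^3$ come from the representations $[1^{10}]$ and $[2,1^8]$, with signs $+$ and $-$. The transposed diagrams $[10]$ and $[9,1]$ are the weights $5\theta$ and $5\theta-\alpha_1$ of the symplectic algebra. The duality $\mathfrak{so}_N\leftrightarrow\mathfrak{sp}_{-N}$ \cite[sec.3.3]{BM} transposes diagrams and, in the normalization of Table 1, exchanges $u$ and $v$. So these two coefficients are $Y_5'$ and $-G_5'$. Again $Y_5''=G_5''=0$, now because of the factor $[Sw^{-2}/v]=[u^2v]$.

The adjoint invariants of all orthogonal and symplectic algebras are specializations of one Kauffman invariant on the surface $u^2v=1$, with $u$ and $v$ exchanged in the symplectic case \cite{MMM}. They need no separate calculation.

\section{Universal Adams operation for $T[5,n]$}\label{adams}

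\subsection{The universal structure}

Introduce the set of nine monomials
$$Z=\{u,\ v,\ w,\ u^2,\ v^2,\ w^2,\ uv,\ uw,\ vw\}$$
and the sum of eight terms
\begin{equation}\label{K}
K(n)=2S^n+X_5+\sum_{\rm cyc}\big(Y_5\,u^{4n}-G_5\,u^{3n}\big).
\end{equation}
We claim that, for every test algebra,
\begin{equation}\label{Ad}
\boxed{\ F_5(n)-K(n)\ \text{ is a linear combination of the } z^n,\ z\in Z,\ \text{ with coefficients independent of } n.\ }
\end{equation}
For $\mathfrak e_7$ the term with $G_5'$ is to be omitted: there $G_5'$ has the form $0/0$, and $v^3=w^2$ belongs to $Z$.

For the classical test algebras, (\ref{Ad}) was shown in sec.\ref{class}. Note that for $\mathfrak{sl}_N$ the eigenvalues 1 and $S$ belong to $Z$. It remains to treat the exceptional algebras.

\subsection{Exceptional series}

In the simply laced case, $d(5\alpha)=0$ exactly when $(\alpha,\gamma)=-1$ for some root $\gamma$ of height 5, or when $\hgt\alpha=-10$. The roots of height 5 are the simple roots of a semisimple subalgebra $\mathfrak l$. In terms of their coefficients in the simple roots of $\g$, they are
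\begin{center}
\begin{tabular}{lll}
$\mathfrak e_6$:&101111, 111110, 011111, 011210&$(A_2+2A_1)$\\
$\mathfrak e_7$:&1011110, 1111100, 0111110, 0112100, 0011111, 0101111&$(A_3+A_2+A_1)$\\
$\mathfrak e_8$:&10111100, 11111000, 01111100, 01121000, 00111110, 01011110, 00011111&$(A_4+A_3)$
\end{tabular}
\end{center}
Thus, apart from the roots of height $-5$, only the highest weights of $\g$ as an $\mathfrak l$-module can contribute. Table 2 lists them, together with the dimensions of the $\mathfrak l$-modules that they generate. The totals equal $\dim\g-(r-{\rm rank}\,\mathfrak l)$, which shows that the lists are complete.

\begin{table}[h]\centering
\begin{tabular}{|c|l|l|l|}\hline
$z(\alpha)$&$\mathfrak e_6$&$\mathfrak e_7$&$\mathfrak e_8$\\\hline
$u^4$&122321 (12)&2234321 (18)&23465432 (10)\\
$u^3$&112321 (8)&1234321 (24)&23465431 (20)\\
$u^2$&112221 (12)&1224321 (15)&23465421 (30)\\
$u$&112211 (6), 111221 (6)&1223321 (24)&23465321 (40)\\
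$1$&111211 (3), 112210 (6), 011221 (6)&1223221 (8), 1123321 (18)&23464321 (4)\\
$uv$&111110 (3), 011111 (3)&1122211 (8)&12344321 (24)\\
$v$&111100 (2), 010111 (2)&1122111 (3)&12244321 (40)\\
$w$&001110 (3)&0112210 (8)&12243210 (15)\\
$v^2$&001000 (2), 000010 (2)&0111110 (3)&11233210 (30)\\
$w^2$&&0000100 (3)&\\
$v^3$&&&01122100 (20)\\
$v^4$&&&00001000 (10)\\
$d(5\alpha)=0$&&&$-11221111$ (4)\\\hline
total&76&132&247\\\hline
\end{tabular}
\caption{The $\mathfrak l$-dominant roots and their eigenvalues.}
\end{table}

We need the last two coefficients for $\mathfrak e_8$ explicitly. The roots $00001000$ and $01122100$ have $\varkappa(5\alpha)=60$ and $120$. The Casimir eigenvalues of the fundamental representations of $\mathfrak e_8$ are $60,96,120,144,\dots$, and $\varkappa(\lambda+\mu)>\varkappa(\lambda)+\varkappa(\mu)$ for nonzero dominant weights. So the two representations are the adjoint one and the one of dimension 30380, whose quantum dimension is $X_2$.

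The sign is determined by the number of positive roots $\beta$ with $(\beta,\alpha)=-1$ and $\hgt\beta<5$. For the first root there are nine: six contain $\alpha_4$ and three contain $\alpha_6$. For the second there are eight: four contain $\alpha_1$ and four contain $\alpha_7$. Hence
\begin{equation}\label{e8}
\mathfrak e_8:\qquad\text{the coefficients of } v^4 \text{ and } v^3 \text{ are } -D \text{ and } +X_2 .
\end{equation}

For $\mathfrak f_4$ we use orthonormal coordinates, with $2\rho=(11,5,3,1)$. A vector $(a,b,c,d)$ is regular when its coordinates are nonzero, have distinct absolute values, and satisfy $a\pm b\pm c\pm d\ne0$. For $\g_2$ we use Dynkin labels, with $\rho=(1,1)$. A vector $(x,y)$ is regular when $x,y,x+y,x+2y,x+3y,2x+3y$ are nonzero. Running through the 48 and 12 roots gives Table 3.

\begin{table}[h]\centering
\begin{tabular}{|c|l|l|}\hline
$z(\alpha)$&$\mathfrak f_4$: $\ 2(\rho+5\alpha)$&$\g_2$: $\ \rho+5\alpha$\\\hline
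$u^4$&$(21,15,3,1)$&$(1,6)$\\
$u^3$&$(21,5,13,1)$&$(16,-4)$\\
$u^2$&$(21,5,3,11)$&$(-14,11)$\\
$u$&$(21,5,3,-9)$&\\
$1$&$(21,5,-7,1)$, $(11,15,13,1)$&$(16,-9)$\\
$uv$&$(16,10,8,6)$&$(6,1)$\\
$uw$&$(11,15,3,-9)$, $(16,10,8,-4)$&\\
$w$&$(11,15,-7,1)$, $(11,5,13,-9)$, $(16,10,-2,6)$&\\\hline
cancelling&$(21,\pm5,3,1)$&$(1,-4)$, $(11,-4)$\\
pairs&$(11,\pm5,13,1)$&$(-14,6)$, $(-4,6)$\\\hline
\end{tabular}
\caption{All regular vectors with $\hgt\alpha^\vee\ne-5$.}
\end{table}

The two vectors of a cancelling pair differ by an odd element of the Weyl group. For instance, the Adams operation for $\g_2$ reduces to six terms, whose dimensions add up correctly: $1+1729-4096+2926-924+378=14$.

\subsection{Phantom terms}\label{phantom}

The tables and sec.\ref{known} show that the terms $Y_5$, $-G_5$ and $X_5$ of (\ref{K}) are correct. The only other eigenvalues outside $Z$ are $S$ and the two in (\ref{e8}). We compare these with the primed terms of (\ref{K}). Some of those are negative or zero; they are phantom representations in the terminology of \cite{BM}.

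All exceptional algebras satisfy $w=u^2v^2$, so that $S=w^3$. On this surface $Y_5''$ contains the factor $[S/w^3]$. The factors of $G_5''$ cancel down to $[u^2w^2][v^2w^2]/([v^2w^{-3}][u^2w^{-3}])=1$. Thus $Y_5''=0$ and $G_5''=1$. The other two terms are
$$
\begin{array}{c|ccccc}
&\g_2&\mathfrak f_4&\mathfrak e_6&\mathfrak e_7&\mathfrak e_8\\\hline
Y_5'&0&0&1&0&-D\\
G_5'&0&0&0&0/0&-X_2
\end{array}
$$
The zeros come from the factors $[Sv^{-3}/u]$, $[Sv^{-4}/u]$, $[Sv^{-4}]$ and $[Sv^{-3}/w]$ for $\g_2$, $\mathfrak f_4$, $\mathfrak e_6$ and $\mathfrak e_7$ respectively. The only vanishing denominator is $[w^2/v^3]$ in $G_5'$ for $\mathfrak e_7$. The three nonzero entries follow from (\ref{Y}) and (\ref{G}) by cancelling equal factors. For $\mathfrak e_8$, with $(k):=[q^{2k}]$, one gets
$$Y_5'=-\frac{(31)(24)(20)}{(1)(6)(10)}=-D,\qquad
G_5'=-\langle uv\rangle\langle uw\rangle\langle vw\rangle\frac{(14)(21)(24)(25)(31)}{(1)(2)(6)(10)(12)}=-G_2=-X_2,$$
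in agreement with (\ref{e8}).

The coefficient of $S^n$ in $K(n)$ is $2-G_5''=1$, except for $\mathfrak e_6$, where also $v^4=S$ and it equals $2-G_5''+Y_5'=2$. These are the numbers of exponents smaller than 5. This completes the proof of (\ref{Ad}).

\section{Universal adjoint invariant for $T[5,n]$}

\subsection{Universal invariant explicitly}

From now on $u,v,w$ are independent variables. Let $P^{[1,5]}=1$, and let $P^{[2,5]},P^{[3,5]},P^{[4,5]}$ be universal adjoint polynomials of the corresponding knots \cite{MMM,BM}. Any choice of them will do. The Appendix gives an explicit choice and verifies that it is polynomial. Put
\begin{equation}\label{f}
f_0=D_5,\qquad f_k=S^{-4k}D\,P^{[k,5]},\qquad f_{-k}=f_k(u^{-1},v^{-1},w^{-1})\qquad(k=1,2,3,4).
\end{equation}
By (\ref{RJ}) and (\ref{dual}), $f_k$ specializes to $F_5(k)$ for $|k|\le4$.

We define $F(n)=K(n)+\sum_{z\in Z}c_zz^n$ by the nine conditions $F(k)=f_k$. This is a Vandermonde system. With $e_j$ the elementary symmetric functions, its solution is
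\begin{equation}\label{c}
c_z=\frac{z^4}{\prod_{y\in Z\setminus z}(z-y)}\ \sum_{j=0}^8(-1)^je_j(Z\setminus z)\,\big(f_{4-j}-K(4-j)\big).
\end{equation}
The universal adjoint invariant is $S^{4n}F(n)/D$, that is,
\begin{equation}\label{main}
\boxed{\ P^{[5,n]}(u,v,w)=\frac{T^{8n}}{D}\Big(2T^{2n}+X_5+\sum_{\rm cyc}\big(Y_5\,u^{4n}-G_5\,u^{3n}\big)+\sum_{z\in Z}c_z\,z^n\Big)\ }
\end{equation}
It is symmetric in $u,v,w$ by construction.

For the proofs we use a second form of $F$. Let $p(x)=\prod_{z\in Z}(x-z)$. Since $p$ is monic and $p(0)$ is a monomial, we can divide with remainder:
\begin{equation}\label{div}
x^n=\sum_{k=-4}^4L_k\,x^k+\varphi(x),\qquad p(x)\mid\varphi(x).
\end{equation}
Here $L_k$ and $\varphi$ depend on $n$ and are Laurent polynomials in all their variables. Applying (\ref{div}) to each of the 17 eigenvalues gives
\begin{equation}\label{second}
F(n)=\sum_{k=-4}^4L_kf_k+2\varphi(S)+X_5\,\varphi(1)+\sum_{\rm cyc}\big(Y_5\,\varphi(u^4)-G_5\,\varphi(u^3)\big).
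\end{equation}

\subsection{Cancellation of poles}\label{poles}

{\it If $5\nmid n$, then $P^{[5,n]}$ is a Laurent polynomial.}

It is enough to show that $F(n)/D$ has no pole along any irreducible hypersurface of the complex torus. Up to permutations, $D$ has simple poles along $u=1$ and simple zeros along $u=S$. So we must show that $F(n)$ vanishes on $u=S$, has at most a simple pole along $u=1$, and has no poles other than these and their permutations. We go through the denominators in (\ref{second}).

\paragraph{(a) The hypersurface $u=S$.} No denominator vanishes identically on it. All $D_k$ vanish there, hence so do the $f_k$ and $X_5$. Each of $Y_5$, $G_5$ and their permutations contains the factor $[S/u]$. Finally, $\varphi(S)=\varphi(u)=0$.

\paragraph{(b) Poles involving two variables.} The simple poles of $Y_5$ along $v=u^4,u^3,u^2$ are cancelled by the factors $u^4-v$, $u^4-uv$, $u^4-v^2$ of $p(u^4)$. The simple poles of $G_5$ along $v=u^3$, $v=u^2$, $v^2=u^3$ are cancelled by the factors $u^3-v$, $u^3-uv$, $u^3-v^2$ of $p(u^3)$. Along $u=v$ every term has at most a simple pole, and a symmetric function cannot have a simple pole there.

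\paragraph{(c) Roots of unity $u=\zeta\ne1$.} Let $\zeta$ have order $d$, where $2\le d\le5$. Write $A\simeq B$ if $A$ and $B$ have the same leading pole along $u=\zeta$. For any $m=dk+s$ with $0\le s<d$,
\begin{equation}\label{root}
Y_m\simeq\frac{Y_s}{k!}\Big(\frac{D_d}{d}\Big)^k,\qquad X_m\simeq(-1)^{(d+1)k}\,\frac{X_s}{k!}\Big(\frac{D_d}{d}\Big)^k ,
\end{equation}
where $Y_0=X_0=1$ and $Y_1=X_1=D$. The first formula follows on grouping the product (\ref{Y}) into blocks of length $d$ and using $\prod_{j=0}^{d-1}(1-x\zeta^j)=1-x^d$. The second is read off (\ref{X}). (Such factorizations are familiar for colored HOMFLY polynomials \cite{KM}.)

We also need the ratio
$$\frac{G_m}{Y_m}=\frac{\langle uv\rangle\langle uw\rangle\langle Tu^{1-m}\rangle[Tu][Su^{1-m}][u^{1-m}][vu^{1-m}][wu^{1-m}]}{[Su^{1-2m}][Su^{2-m}][u^{-1}][v^2u^{2-m}][w^2u^{2-m}]}.$$
It is a rational function of $u,v,w$ and $u^m$, and it equals $-1$ when $u^m=1$.

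The only terms of (\ref{second}) that can be singular at $u=\zeta$ are $L_0D_5$, for $d=5$, and
$$\Psi=Y_5\,\varphi(u^4)-G_5\,\varphi(u^3)+X_5\,\varphi(1).$$
Recall that $\varphi(u)=\varphi(u^2)=0$.
\begin{itemize}
\item $d=5$. Here $Y_5\simeq-G_5\simeq X_5\simeq D_5/5$. The residue is that of $D_5$ multiplied by $L_0+\frac15\sum_{j=0}^4\varphi(\zeta^j)$. By (\ref{div}) this multiplier equals $\frac15\sum_j\zeta^{jn}=0$.
\item $d=4$. Here $G_5$ is regular, $Y_5\simeq-X_5\simeq DD_4/4$, and $u^4=1$. The two residues cancel.
\item $d=3$. The simple pole of $Y_5$ is cancelled by $\varphi(u^4)$, since $u^4=u$. Further, $G_5\simeq G_2D_3/3=X_2D_3/3\simeq X_5$ and $u^3=1$, so these two residues cancel.
\item $d=2$. The simple pole of $G_5$ is cancelled by $\varphi(u^3)$, since $u^3=u$. The other two terms have double poles, with $Y_5\simeq X_5\simeq DD_2^2/8$. Write $\varphi(x)=(x-u^2)\psi(x)$. Then $\varphi(1)$ has a zero, and $\varphi(u^4)+\varphi(1)=(u^2-1)\big(u^2\psi(u^4)-\psi(1)\big)$ has a double zero. Hence $\Psi$ is regular.
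\end{itemize}

\paragraph{(d) The hypersurface $u=1$.} All terms outside $\Psi$ have at most simple poles. Put $u=e^\varepsilon$ and $\ell(x)=\frac{x+1}{2(x-1)}$. Logarithmic differentiation of (\ref{Y}) and (\ref{G}) gives
$$Y_m=\frac{D^m}{m!}\Big(1+\tbinom m2A\,\varepsilon+O(\varepsilon^2)\Big),\qquad
G_m=(m-1)\frac{D^m}{m!}\Big(1+\big(\tbinom m2A+mB\big)\varepsilon+O(\varepsilon^2)\Big),$$
where
$$A=\ell(v)+\ell(w)-\ell(v^2w^2)-\ell(v^2w)-\ell(vw^2),\qquad B=\ell(v^2)+\ell(w^2)+\ell(vw)-\ell(v)-\ell(w).$$
From (\ref{X}),
$$X_m=\frac{D^m}{m!}\Big(1-\tbinom m2\frac{D_2+2D}{D^2}+O(\varepsilon^2)\Big).$$
The identity $X_2=G_2$ shows that the first correction here is $\binom m2(A+2B)\varepsilon$. Therefore the three coefficients $Y_m$, $-G_m$, $(-1)^{m-1}X_m$ of the eigenvalues $u^k$, $k=m-1,m-2,0$, all have the form
\begin{equation}\label{one}
\gamma_k\,\frac{D^m}{m!}\Big(1+\big(\tbinom m2A+m(m-1-k)B\big)\varepsilon+O(\varepsilon^2)\Big),\qquad \gamma_k=1,\ 1-m,\ (-1)^{m-1}.
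\end{equation}
The first correction is an affine function of $k$. Likewise,
$$\varphi(u^k)=(k-1)(k-2)\,\varepsilon^2\big(a+(b+ck)\varepsilon+O(\varepsilon^2)\big),$$
with $a,b,c$ independent of $k$. For $m=5$ and $k=4,3,0$, the weights $\gamma_k(k-1)(k-2)$ are $6,-8,2$. Their sum vanishes, and so does their first moment $6\cdot4-8\cdot3$. Hence $\Psi=D^5\,O(\varepsilon^4)=O(\varepsilon^{-1})$, which completes the proof.

\subsection{Specialization to simple Lie algebras}\label{spec}

{\it For every simple Lie algebra, (\ref{main}) is the adjoint invariant of $T[5,n]$.}

For a test algebra, $u,v,w$ are distinct nontrivial powers of $q$. So, after the cancellations in (b), each term of (\ref{second}) can be specialized separately.

Apply (\ref{div}) to every eigenvalue of the actual sum (\ref{RJ}). This writes $F_5(n)$ as $\sum_kL_kF_5(k)$ plus a sum of values of $\varphi$. We know that $F_5(k)=f_k$ for $|k|\le4$, and that $\varphi$ vanishes on $Z$. By (\ref{Ad}), what remains is exactly (\ref{second}).

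For $\mathfrak e_7$ we must also check that the omitted term $G_5'\varphi(v^3)$ specializes to zero. Its denominator $[w^2/v^3]$ is cancelled by $p(v^3)$, while the factor $[Sv^{-3}/w]$ of its numerator vanishes.

Finally, the uniform HOMFLY-PT and adjoint Kauffman invariants are rational functions of $q$ and $q^N$. They agree with (\ref{main}) for infinitely many $N$, hence on the whole surfaces $uv=1$ and $u^2v=1$. This covers the remaining classical algebras.

\subsection{Properties of the universal adjoint polynomial}

The polynomial (\ref{main}) has the properties observed for fewer strands in \cite{MMM,BM}.
\begin{itemize}
\item Topological invariance. By construction, $P^{[5,1]}=1$ and $P^{[5,k]}=P^{[k,5]}$ for $k=2,3,4$.

\item Reflection. $P^{[5,-n]}(u,v,w)=P^{[5,n]}(u^{-1},v^{-1},w^{-1})$. Indeed, $D,Y_5,G_5,X_5$ are invariant under the inversion, and the nine conditions are mapped to themselves.

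\item Special polynomial. The line $u=v=1$ lies on the surface $uv=1$. So $P^{[5,n]}(1,1,w)$ is the square of the fundamental special polynomial, which is written out in \cite{MS}.

\item Alexander property and differential expansion. Suppose that the three input polynomials equal 1 at $T=\pm1$, as those of \cite{MMM,BM} do. At $T=\pm1$, formulas (\ref{Y}), (\ref{G}) and their permutations vanish, and $D_k=T^k$. Formula (\ref{X}) then gives $X_5=T-2$. Thus $K(n)=T=f_k$ and all $c_z$ vanish. Hence $P^{[5,n]}-1$ is divisible by $T-T^{-1}$.
\end{itemize}

\section{Conclusion}

We have extended the list of explicit universal adjoint polynomials to all torus knots with $\min(m,n)\le5$. The new formula (\ref{main}) is built from the products (\ref{Y}), (\ref{G}), the series (\ref{X}), and three polynomials of smaller knots.

A universal polynomial is not determined by its values on simple Lie algebras \cite{MMM}. Formula (\ref{main}) is singled out by its 17 eigenvalues, the eight coefficients (\ref{K}) and the data (\ref{f}). We do not claim that the $c_z$ are quantum dimensions of objects of a universal tensor category.

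Six or more strands, and torus links, are not covered. At $m=6$ the symmetry (\ref{dual}) gives eleven conditions, while the permutations of $u$, $u^2$, $u^3$, $uv$ alone give twelve unknown coefficients. Further series of universal quantum dimensions would be needed there.

\section*{Appendix}

Here we give explicit polynomials $P^{[k,5]}=S^{5(k-1)}F_k(5)/D$, $k=2,3,4$, for use in (\ref{f}). We check their polynomiality by the method of sec.\ref{poles}, so that it need not be taken from \cite{MMM,BM}. Put
$$K_m(n)=\lfloor m/2\rfloor S^n+(-1)^{m-1}X_m+\sum_{\rm cyc}\big(Y_mu^{(m-1)n}-G_mu^{(m-2)n}\big).$$
In all three cases, simple poles along $u=v$ cancel by symmetry.

\paragraph{Two strands.} By \cite{MMM},
$$F_2(n)=S^n-DT^n-X_2+\sum_{\rm cyc}Y_2u^n.$$
By (\ref{one}), the pole along $u=1$ is at most simple. Along $u=-1$ the polar part is that of $(u^n+1)D_2/2$, which is absent for odd $n$. On $u=S$ one has $Y_2=-1$, and the terms other than $S^n$ and $Y_2u^n$ vanish. So $F_2(n)=0$ there for all $n$.

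\paragraph{Three strands.} By \cite{MMM}, $F_3(n)=K_3(n)$. Let $3\nmid n$. By (\ref{root}), the polar parts are those of $(u^{2n}+u^n+1)D_3/3$ for $d=3$ and of $(u^{2n}-1)DD_2/2$ for $d=2$; both vanish. Along $u=1$ use (\ref{one}) with the weights $1,-2,1$. On $v=u^2$ the products $[v/u^2]Y_3$ and $[v/u^2]G_3'$ agree factor by factor, so these residues cancel. On $u=S$ one has $G_3=1$, which cancels $S^n$, and the other terms vanish.

\paragraph{Four strands.} Let $Z_4=\{u,v,w,uv,uw,vw,T\}$. The decomposition of the fourth Adams operation in \cite{BM} says that $F_4(n)-K_4(n)$ is a combination of the $z^n$, $z\in Z_4$. (These are the terms called $I$, $J$ and $X_2$ there. The coefficient of the eigenvalue 1 is identified in sec.\ref{known}.)

We define the universal $F_4(n)=K_4(n)+\sum_{z\in Z_4}c_zz^n$ by the seven conditions (\ref{dual}) with $|n|\le3$. The argument of sec.\ref{spec} shows that it specializes correctly. Now let $n$ be odd, and use the analogue of (\ref{second}) with $p(x)=\prod_{z\in Z_4}(x-z)$.

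Step (a) is unchanged. In step (b), the factors $u^3-v$, $u^3-uv$, $u^2-v$ cancel the poles along $v=u^3$ and $v=u^2$, and the factor $u^2-uv$ makes the pole of $G_4$ along $u=v$ simple. There is one new hypersurface, $v=-u$. On it, the factors of $(1-v^2/u^2)G_4$ that are not even in $u$ cancel or pair up, and the product is even in $u$. Hence the residues of the terms with $G_4$ and $G_4'$ cancel.

In step (c), the case $d=4$ is treated as $d=5$ was, using $Y_4\simeq-G_4\simeq-X_4\simeq D_4/4$. For $d=3$, $G_4$ is regular and $Y_4\simeq X_4\simeq DD_3/3$, so the residues cancel. In step (d), the weights $\gamma_k(k-1)$ for $k=3,2,0$ are $2,-3,1$, with vanishing sum and first moment.

It remains to treat $u=-1$, where $Y_4\simeq-G_4\simeq X_4\simeq D_2^2/8$. The points of $Z_4$ stay distinct there, so the analogue of (\ref{c}) shows that $c_z$ has at most a simple pole for $z\ne u$. Let $x$ be the shift $n\to n+1$, and apply to $F_4(n)$ the operator
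$$(x^2-u^2)(x^2-v^2)(x^2-w^2)(x^2-v^2w^2).$$
It annihilates the terms with $z=u,v,w,vw$ and makes those with $z=uv,uw,T$ regular. The terms with $Y_4$, $G_4$, $X_4$ leave a simple pole with residue proportional to $4(-1)^n+2+2$, which is zero for odd $n$. So the values of $F_4$ at odd $n$ satisfy a fourth-order recurrence with a regular right-hand side and invertible extreme coefficients. They are regular for $n=\pm1,\pm3$, hence for all odd $n$.

\end{document}
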